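# Deterministic Automata for LTL from Small Components: The Optimal Size–Depth Trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Direct translations of LTL to deterministic automata assemble their output from simpler automata. The result is doubly exponential in the worst case, and so are the known bounds on its components. We determine how small the components can be made. We consider networks of arbitrarily many deterministic automata arranged in $d$ layers, where each may read the states of lower layers. For formulae of size $n$ and all $d$ up to a constant fraction of $n$, components with $2^{(d+1)^{\Theta(n/d)}}$ states are necessary and sufficient. Thus no Boolean combination of automata, and no network of bounded depth, avoids doubly exponential components. At the other end, we translate the whole of LTL directly into a generalized Rabin automaton made of fewer than $3^n$ three-state components in $n$ layers. We also show that arbitrary Büchi automata admit no such trade-off, and that for the (**F**,**G**)-fragment one layer of singly exponential components suffices.

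## 1 Introduction

Reactive synthesis and probabilistic model checking usually start by turning an LTL formula into a deterministic $\omega$-automaton. The classical route builds a Büchi automaton and applies Safra's construction [Saf88]. It produces one large object with little visible structure. A doubly exponential number of states is unavoidable [KR10], so the best one can hope for is an automaton that splits into parts which are small enough to be built and optimized separately.

Křetínský and Esparza [KE12] gave a direct translation of the (**F**,**G**)-fragment, with a logically structured state space and a generalized Rabin condition. They observed that their states, even with a bounded history of the input, cannot handle the until operator. Later translations cover the whole logic by taking products. The one in [EK14] runs a master automaton alongside auxiliary automata for subformulae. The Master Theorem [EKS20] and the normal form of [SE20] express a formula as a Boolean combination of simple languages. Decompositions of this kind underlie current tools and methods [MS17, KMP26, WPDV26]. In all of them, a single component may still be doubly exponential.

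A more liberal kind of composition is the cascade, in which a component may read the states of earlier ones. By the Krohn–Rhodes theorem [KR65], very small components then suffice for LTL. However, the general bound on the length of the cascade is exponential in the number of states of the automaton [MP90, BLS22], and so triply exponential in the formula. For two-state reset components, the until hierarchy [EW00] yields a linear lower bound on the depth, but its witnesses have small automata and say nothing about larger components. See [BGMM25] for recent work on such cascades.

This leaves a basic question: how small can the components of a deterministic automaton for LTL be, and how deeply must they be nested? We answer it for all depths at once. Let $m(n,d)$ be the component size needed for formulae of size $n$ when $d$ layers are allowed, each with any number of components. We prove (Theorem 18) that, for $d$ up to a constant fraction of $n$,

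$$\log\log m(n,d)=\Theta\Big(\frac nd\,\log(d+1)\Big),$$

and that $m(n,n)\le 3$. This has the following consequences.

- The doubly exponential components of the compositional translations are unavoidable. They occur in every network of bounded depth, whatever the components and the acceptance condition.
- Singly exponential components require linear depth, and at linear depth three states per component are enough.
- For general $N$-state Büchi automata, depth $d$ still requires components with $2^{\Omega(N/d)}$ states. Working on the formula is therefore asymptotically better than determinizing an arbitrary automaton of size $N=2^n$.
- For the (**F**,**G**)-fragment, the double exponential is only the cost of multiplying out a product of singly exponential automata.

The closest lower bound we know is due to Nicol [Nic26]. He exhibits pairs of words that a nondeterministic automaton separates with exponentially fewer states than any deterministic one. This corresponds to depth one, and concerns automata rather than formulae. Our proofs also use several established ideas. Cutting words at the occurrences of a letter is the method of Wilke's proof of Kamp's theorem [Wil99]. Letting the acceptance condition guess which events recur comes from [KE12, EKS20]. Set-membership tests are the usual source of doubly exponential bounds [AT04, KR10], and words of minimal rank are a standard tool of semigroup theory.

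## 2 Linear Temporal Logic and Networks

**Definition 1 (LTL).** *Formulae over a finite set $Ap$ of propositions are given by*

$$\varphi ::= \mathbf{tt}\mid a\mid\neg\varphi\mid\varphi\wedge\varphi\mid\mathbf X\varphi\mid\varphi\,\mathbf U\,\varphi .$$

*They are interpreted as usual on words $w=w[0]w[1]\cdots$ over $\Sigma=2^{Ap}$. The suffix of $w$ starting at position $t$ is $w_t$. We abbreviate $\mathbf F\varphi=\mathbf{tt}\,\mathbf U\,\varphi$ and $\mathbf G\varphi=\neg\mathbf F\neg\varphi$. The* size *$|\varphi|$ is the number of distinct subformulae, and the* length *is the number of symbols.*

We write $[K]$ for $\{1,\dots,K\}$. Logarithms are binary.

**Definition 2 (Network).** *A* network of depth $d$ *is a finite family of* components*, partitioned into layers $1,\dots,d$. Each component has a finite set of states and an initial state. Its next state is a function of its current state, the input letter, and the current states of the components in lower layers.*

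A network is a deterministic automaton on the product of the state sets. We allow any acceptance condition that depends only on the set of transitions of this product taken infinitely often. In particular, every Boolean combination of deterministic Muller automata is a network of depth one.

We let $m(n,d)$ be the least $m$ such that every formula of size at most $n$ is recognized by a network of depth at most $d$ whose components have at most $m$ states. The number of components is not restricted.

We now recast the semantics of a fixed formula $\varphi$. Let $\theta_1,\dots,\theta_{n-1}$ be its subformulae with top operator $\mathbf X$ or $\mathbf U$, each listed after its own subformulae. Put $\eta_i=\psi$ if $\theta_i=\mathbf X\psi$, and $\eta_i=\theta_i$ otherwise. Put $\eta_n=\varphi$, and note that $n\le|\varphi|$. For a word $w$, let $v_t\in\{0,1\}^n$ list the truth values of $\eta_1,\dots,\eta_n$ on $w_t$.

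Let $\Gamma_j=\Sigma\times\{0,1\}^j$. Suppose that the temporal subformulae of a subformula $\psi$ are among $\theta_1,\dots,\theta_j$. Then the truth of $\psi$ on $w_t$ is a fixed function of the letter $(w[t],v_{t+1}(1),\dots,v_{t+1}(j))\in\Gamma_j$. This follows by induction on $\psi$, using the one-step unfolding of $\mathbf U$. We can therefore define functions $\gamma_i:\Gamma_{i-1}\to\{0,1,\bot\}$ as follows.

- If $i<n$ and $\theta_i=\psi\,\mathbf U\,\chi$, then $\gamma_i$ is $1$ if $\chi$ holds, $0$ if neither $\psi$ nor $\chi$ holds, and $\bot$ otherwise.
- In all other cases, $\gamma_i$ is the truth value of $\eta_i$.

A letter of $\Gamma_{i-1}$ is a *trigger* if its value under $\gamma_i$ is not $\bot$. For a finite or infinite word $u$ over $\Gamma_{i-1}$, let $f(u)$ be the value of its first trigger, and $\bot$ if it has none. We write $p\triangleright q$ for $p$ if $p\ne\bot$, and for $q$ otherwise.

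For $U\in\Gamma_j^\omega$ with $j<n$, let $\widehat U\in\Gamma_{j+1}^\omega$ be obtained by tagging each position $t$ with the bit $f(U_{t+1})\triangleright0$. Define

$$\mathrm{val}(U)=\big(f(U)\triangleright 0,\ \mathrm{val}(\widehat U)\big),$$

where $\mathrm{val}$ is the empty tuple on $\Gamma_n^\omega$.

**Lemma 3.** *For every $w\in\Sigma^\omega$ we have $\mathrm{val}(w)=v_0$.*

*Proof.* Let $W^j[t]=(w[t],v_{t+1}(1),\dots,v_{t+1}(j))$, so that $W^0=w$. By the semantics of $\mathbf U$ and the definition of $\gamma_{j+1}$, we have $v_t(j+1)=f(W^j_t)\triangleright0$ for all $t$. Hence $\widehat{W^j}=W^{j+1}$, and coordinate $j+1$ of $\mathrm{val}(w)$ is $v_0(j+1)$. □

## 3 A Network of Three-State Automata

An automaton that has read a finite word knows the correct tags up to the last trigger. From there on the tags are unknown, but they are all equal. We keep the resolved part and both versions of the unresolved part, and treat these three words recursively.

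**Definition 4.** *Let $u\in\Gamma_j^*$ with $j<n$. Write $u=ps$, where $s$ begins with the last trigger of $u$, and $p=\varepsilon$ if there is no trigger. We define three words over $\Gamma_{j+1}$.*

- *The word $u^r$ is $p$, with each position tagged by the value of the first trigger of $u$ strictly to its right.*
- *For $b\in\{0,1\}$, the word $u^b$ is $s$, with each position tagged by $b$.*

*For $\sigma\in\{0,1,r\}^*$, we obtain $u^\sigma$ by applying these operations from left to right. The* cells *of $u$ are the values $f_\sigma(u)=f(u^\sigma)$ for $|\sigma|<n-j$.*

Directly from the definition, $f(uy)=f(u)\triangleright f(y)$ and

$$
\begin{array}{lll}
(uy)^r=u^r, & (uy)^b=u^b\,y^b & \text{if } f(y)=\bot,\\[2pt]
(uy)^r=u^r\,u^{f(y)}\,y^r,\quad & (uy)^b=y^b & \text{if } f(y)\ne\bot .
\end{array}\tag{1}
$$

The *rank* of $\sigma$ is the number of occurrences of $r$ in it. We write $\tau\preceq\sigma$ if $\tau$ arises from a prefix of $\sigma$ by replacing zero or more occurrences of $r$ with bits. This relation is transitive. The next lemma explains why the depth is only linear.

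**Lemma 5 (Locality).** *The cell $f_\sigma(uy)$ is a function of*

1. *the cell $f_\sigma(u)$,*
2. *the cells $f_\tau(u)$ with $\tau\preceq\sigma$ and $\mathrm{rank}(\tau)<\mathrm{rank}(\sigma)$, and*
3. *the cells $f_\tau(y)$ with $\tau\preceq\sigma$.*

*Proof.* We use induction on $|\sigma|$, for all alphabets $\Gamma_j$ simultaneously. The case $\sigma=\varepsilon$ is clear. Otherwise the cell $f_\varepsilon(y)$ tells us which line of (1) applies.

Let $\sigma=b\rho$ with $b\in\{0,1\}$. Then $f_\sigma(uy)$ is either $f_\rho(y^b)=f_\sigma(y)$ or $f_\rho(u^by^b)$. In the second case we apply the induction hypothesis to $u^b$ and $y^b$.

Let $\sigma=r\rho$. If $f(y)=\bot$, then $f_\sigma(uy)=f_\sigma(u)$. Otherwise $f_\sigma(uy)=f_\rho(u^rz)$, where $z=u^by^r$ and $b=f(y)$. By the induction hypothesis and transitivity, the cells $f_\tau(z)$ with $\tau\preceq\rho$ are functions of the cells $f_{b\tau}(u)$ and $f_{r\tau}(y)$ with $\tau\preceq\rho$. Each such $b\tau$ satisfies $b\tau\preceq\sigma$ and has smaller rank than $\sigma$. We conclude by applying the induction hypothesis to $u^r$ and $z$. □

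**Definition 6.** *The network $\mathcal N(\varphi)$ has one component for each $\sigma\in\{0,1,r\}^*$ with $|\sigma|<n$. It lies in layer $\mathrm{rank}(\sigma)+1$, has states $0,1,\bot$, and starts in $\bot$. Its transition function is the function of Lemma 5, with $y$ the letter being read.*

Thus $\mathcal N(\varphi)$ has depth $n$ and $(3^n-1)/2$ components. After reading $u$, component $\sigma$ is in state $f_\sigma(u)$.

The transition function also has a succinct description. By (1), all cells of a product are computed from four products one level down. This gives a Boolean circuit of size $2^{O(|\varphi|)}$.

*Example 7.* Consider $\mathbf{GF}(a\wedge b\,\mathbf U\,c)$, used in [KE12] to show that bounded history is not enough. Here $\theta_1=b\,\mathbf U\,c$ and $\theta_2=\mathbf F(a\wedge\theta_1)$. The triggers in $\Sigma$ are the letters that contain $c$ or lack $b$. Component $1$ records whether $a\wedge\theta_1$ has held since the last such letter, assuming that $\theta_1$ holds at the next position. Component $0$ does the same under the opposite assumption. The next trigger selects one of the two records and passes it to component $r$, however long the wait has been.

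## 4 Generalized Rabin Condition

The acceptance condition guesses, level by level, whether triggers recur. If they do, the resolved part grows forever and we follow the branch $r$. If they do not, the remaining tags are all $0$ and we follow the branch $0$.

For $u\in\Sigma^*$, $\alpha\in\Sigma$ and $\rho\in\{0,r\}^*$ with $|\rho|\le n$, we define the *increments* $z_\rho=z_\rho(u,\alpha)$ by

$$z_\varepsilon=\alpha,\qquad z_{\rho0}=(z_\rho)^0,\qquad z_{\rho r}=\begin{cases}\varepsilon&\text{if }f(z_\rho)=\bot,\\ u^{\rho b}\,(z_\rho)^r&\text{if }f(z_\rho)=b\in\{0,1\}.\end{cases}$$

By Lemma 5, the cells of $z_\rho$ depend only on $\alpha$ and the cells of $u$. For $|\rho|<n$, the condition $f(z_\rho)\ne\bot$ therefore defines a set $T_\rho$ of reachable transitions of $\mathcal N(\varphi)$.

Next we read truth values off a state. For $u\in\Gamma_j^*$, we define a map $\mathrm{push}(u,\cdot)$ on $\{0,1\}^{n-j}$. It is trivial for $j=n$, and otherwise

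$$\mathrm{push}\big(u,(b,v)\big)=\big(f(u)\triangleright b,\ \mathrm{push}(u^r,\mathrm{push}(u^b,v))\big).$$

It depends only on the cells of $u$.

Given $\pi\in\{0,r\}^n$, write $\pi|j$ for its prefix of length $j$. For $u\in\Sigma^*$, let $V_n^\pi(u)$ be the empty tuple. For $j<n$ and $\rho=\pi|j$, let

$$V_j^\pi(u)=\begin{cases}\big(f_\rho(u)\triangleright0,\ V^\pi_{j+1}(u)\big)&\text{if }\pi_{j+1}=r,\\[2pt] \big(f_\rho(u)\triangleright0,\ \mathrm{push}(u^{\rho r},V^\pi_{j+1}(u))\big)&\text{if }\pi_{j+1}=0.\end{cases}$$

These tuples depend only on the state reached by $u$. Let $B_\pi$ be the set of transitions leaving a state in which the last coordinate of $V_0^\pi$ is $0$.

**Definition 8 (Acceptance).** *Let $\mathrm{Fin}(T)$ and $\mathrm{Inf}(T)$ say that transitions of $T$ are taken finitely and infinitely often, respectively. The generalized Rabin condition $\mathcal{GR}(\varphi)$ is*

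$$\bigvee_{\pi\in\{0,r\}^n}\Big(\mathrm{Fin}\Big(B_\pi\cup\bigcup_{j:\ \pi_{j+1}=0}T_{\pi|j}\Big)\ \wedge\bigwedge_{j:\ \pi_{j+1}=r}\mathrm{Inf}(T_{\pi|j})\Big).$$

### 4.1 Correctness

**Theorem 9.** *The network $\mathcal N(\varphi)$ with the condition $\mathcal{GR}(\varphi)$ accepts a word $w$ if and only if $w\models\varphi$.*

We first show that push accounts correctly for finite prefixes.

**Lemma 10.** *For $u\in\Gamma_j^*$ and $U\in\Gamma_j^\omega$, we have $\mathrm{val}(uU)=\mathrm{push}(u,\mathrm{val}(U))$.*

*Proof.* We use downward induction on $j$, the case $j=n$ being trivial. Let $b=f(U)\triangleright0$. Then $f(uU)\triangleright0=f(u)\triangleright b$ and $\widehat{uU}=u^ru^b\widehat U$. Apply the induction hypothesis twice. □

Fix $w$, and let $u_t$ be its prefix of length $t$. Define $\pi$ inductively by putting $\pi_{j+1}=r$ if and only if the run on $w$ visits $T_{\pi|j}$ infinitely often. This is the only $\pi$ whose requirements on the sets $T_\rho$ are met by the run.

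**Lemma 11.** *Let $j\le n$ and $\rho=\pi|j$. For all large $t$ we have $u_{t+1}^\rho=u_t^\rho\,z_\rho(u_t,w[t])$, and the words $u_t^\rho$ converge to an infinite word $U^j$. Moreover, for $j<n$:*

1. *if $\pi_{j+1}=r$, then $\widehat{U^j}=U^{j+1}$;*
2. *if $\pi_{j+1}=0$, then $u_t^{\rho r}$ is eventually a constant word $p$, and $\widehat{U^j}=p\,U^{j+1}$.*

*Proof.* For $j=0$ the first claim holds with $U^0=w$. Assume it for some $j<n$.

If $\pi_{j+1}=r$, then infinitely many increments contain a trigger, and so $U^j$ has infinitely many triggers. By (1), $u_t^{\rho r}$ eventually grows by $z_{\rho r}$ in each step. It is the prefix of $\widehat{U^j}$ that ends just before the last trigger of $u_t^\rho$. Its limit is thus $\widehat{U^j}$.

If $\pi_{j+1}=0$, then eventually no increment contains a trigger. By (1), $u_t^{\rho r}$ then stays equal to some $p$, and $u_t^{\rho0}$ grows by $z_{\rho0}$. In $\widehat{U^j}$, all positions from the last trigger on (all positions, if there is no trigger) are tagged with $0$. Hence $\widehat{U^j}=p\,U^{j+1}$. □

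*Proof (of Theorem 9).* By Lemma 11, $f_{\pi|j}(u_t)=f(U^j)$ for all $j<n$ and all large $t$. Downward induction on $j$, using Lemmas 10 and 11, gives $V^\pi_j(u_t)=\mathrm{val}(U^j)$ for all large $t$. By Lemma 3, the last coordinate of $V_0^\pi(u_t)$ is eventually the truth value of $\varphi$ on $w$. So the disjunct for $\pi$ holds exactly when $w\models\varphi$. All other disjuncts fail. □

## 5 Lower Bounds

We now construct two words that differ in meaning but act identically on a given network. We first work over an abstract alphabet, and then encode it in LTL.

Fix $d\geq 1$ and $K\ge2$. A *context* is a sequence $\kappa$ over $[K]$ of length at most $d$. For each context there are letters $o_\kappa$ (open), $e_\kappa$ (end), and $q_{\kappa,j}$ (query) for $j\in[K]$.

**Definition 12 (Commands).** *A $\kappa$-command is a word $o_\kappa B_1\cdots B_s\,e_\kappa$ with $s\ge0$, where $s=0$ if $|\kappa|=d$. Each of its* blocks *$B_1,\dots,B_s$ has the form*

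$$u_1u_2\cdots u_K\,q_{\kappa,j},$$

*where the* slot *$u_i$ is a possibly empty sequence of $\kappa i$-commands. The block is a* hit *if the queried slot $u_j$ contains a valid $\kappa j$-command. A command is* valid *if none of its blocks is a hit.*

To evaluate a block, a network has to remember which of the $K$ slots contain a valid command. No small component can do this. The difficulty is to defeat all components of a layer together, since there may be arbitrarily many.

**Proposition 13.** *Consider a network of depth $d$ whose components have at most $m$ states, where $m^2<2^K$. For every context $\kappa$ there are sequences $y_\kappa^0$ and $y_\kappa^1$ of $\kappa$-commands such that*

1. *$y_\kappa^1$ contains a valid $\kappa$-command and $y^0_\kappa$ does not, and*
2. *both induce the same map on the states of the first $d-|\kappa|$ layers.*

*Proof.* We use induction on $\ell=d-|\kappa|$. For $\ell=0$, take $y^0_\kappa=\varepsilon$ and $y^1_\kappa=o_\kappa e_\kappa$.

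Let $\ell>0$. We may assume that layer $\ell$ is not empty. For $S\subseteq[K]$, let $u_S$ be the concatenation of $K$ slots, where slot $i$ is $y^1_{\kappa i}$ if $i\in S$ and $y^0_{\kappa i}$ otherwise. The block $u_Sq_{\kappa,j}$ is a hit if and only if $j\in S$. By the induction hypothesis, all words $u_S$ act identically on the first $\ell-1$ layers.

For a component $C$ of layer $\ell$, the first $\ell-1$ layers together with $C$ form an automaton. Let $Q_C$ be its set of states. Let $Z$ be the set of all sequences of invalid $\kappa$-commands, which is closed under concatenation.

*Step 1.* We construct a valid $\kappa$-command $x$ with the following property:

$$\text{for all } C \text{ and all } p,p'\in Q_C \text{ there is } z\in Z \text{ with } (p\cdot x,\ p'\cdot x)=(p\cdot z,\ p'\cdot z).\tag{2}$$

Start with $o_\kappa$, and append one block for each triple $(C,p,p')$ in turn. Let $x'$ be the word built so far. As $S$ varies, the pair $(p\cdot x'u_S,\ p'\cdot x'u_S)$ varies only in its two states of $C$, so it takes at most $m^2<2^K$ values. Hence two sets $S\ne S'$ give the same pair. After possibly swapping them, there is $j\in S'\setminus S$. Append the block $u_Sq_{\kappa,j}$. After the last triple, append $e_\kappa$.

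No block of $x$ is a hit, so $x$ is valid. Replacing the block for $(C,p,p')$ by $u_{S'}q_{\kappa,j}$ yields an invalid command with the same effect on $p$ and $p'$. This proves (2).

*Step 2.* Choose $y\in Z$ minimizing $\sum_C|Q_C\cdot y|$, and put $P_C=Q_C\cdot y$. For $z\in Z$ we have $|P_C\cdot z|\le|P_C|$ for each $C$, and minimality forces equality. So every word of $Z$ is injective on every $P_C$.

Let $p\ne p'$ be in $P_C$, and take $z$ from (2). Since $zy\in Z$,

$$p\cdot xy=p\cdot zy\ne p'\cdot zy=p'\cdot xy .$$

As $xy$ maps $P_C$ into $P_C$, it permutes $P_C$. Choose $t\ge1$ such that $(xy)^t$ is the identity on every $P_C$. Then $y^0_\kappa=y$ and $y^1_\kappa=y(xy)^t$ act identically on every $Q_C$, and hence on the first $\ell$ layers. □

### 5.1 Encoding Commands in LTL

Suppose we encode the abstract letters as letters of $\Sigma$, and find a formula $\varphi$ such that for every sequence $y$ of $\varepsilon$-commands,

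$$y\,\emptyset^\omega\models\varphi\iff y\text{ contains a valid }\varepsilon\text{-command}.\tag{3}$$

Then every network of depth $d$ for $\varphi$ has a component with at least $2^{K/2}$ states. Otherwise Proposition 13 would give words $y^0_\varepsilon$ and $y^1_\varepsilon$ leading to the same state, and the network would give the same verdict on $y_\varepsilon^0\emptyset^\omega$ and $y_\varepsilon^1\emptyset^\omega$.

We give two encodings. In both, the proposition $\mathit{open}_\ell$ holds exactly in the letters $o_\kappa$ with $|\kappa|=\ell$, and likewise $\mathit{end}_\ell$ and $\mathit{query}_\ell$ in the letters $e_\kappa$ and $q_{\kappa,j}$. Both use the formula $\varphi=\mathbf F(\mathit{open}_0\wedge\chi_0)$, where

$$\chi_d=\mathbf{tt},\qquad \chi_\ell=\neg(\mathit{open}_{\ell+1}\wedge\mu_\ell\wedge\chi_{\ell+1})\ \mathbf U\ \mathit{end}_\ell\quad(\ell<d).$$

The formula $\mu_\ell$ must say that the command being opened lies in the queried slot.

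**Proposition 14.** *For all $d,k\ge1$ there is a formula of length $O(dk)$ such that every network of depth $d$ for it has a component with at least $2^{2^{k-1}}$ states.*

*Proof.* Let $K=2^k$. The letters $o_{\kappa i}$ and $q_{\kappa,i}$ carry a binary code of $i$ in propositions $p_1,\dots,p_k$. Put

$$\mu_\ell=\bigwedge_{h=1}^k\Big(p_h\leftrightarrow\big(\neg\mathit{query}_\ell\ \mathbf U\ (\mathit{query}_\ell\wedge p_h)\big)\Big).$$

At the opening of a $\kappa i$-command with $|\kappa|=\ell$, the next letter with $\mathit{query}_\ell$ is the query of the enclosing block. So $\mu_\ell$ holds there exactly if slot $i$ is queried. By downward induction on $|\kappa|$, the formula $\chi_{|\kappa|}$ holds at the opening of a $\kappa$-command if and only if the command is valid. This gives (3). □

This encoding uses $k$ new subformulae for each level. To obtain the optimal bound, we let all levels share one pool of $2dk$ subformulae. A slot is then named by a $k$-element *subset* of the pool, and the rest of the pool remains available to the commands inside it.

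**Proposition 15.** *For all $d,k\ge1$ there is a formula of size $O(dk)$ such that every network of depth $d$ for it has a component with at least $2^{(d+1)^k/2}$ states.*

*Proof.* Let $K=(d+1)^k$ and $N=2dk$. We define sets $M_\kappa\subseteq[N]$ of size $k|\kappa|$, starting with $M_\varepsilon=\emptyset$. If $|\kappa|<d$, the complement of $M_\kappa$ has at least $\binom{(d+1)k}{k}\ge K$ subsets of size $k$. Choose $K$ of them, $I_{\kappa,1},\dots,I_{\kappa,K}$, in lexicographic order. That is, for $i>j$, the least element on which $I_{\kappa,i}$ and $I_{\kappa,j}$ differ belongs to $I_{\kappa,i}$. Put $M_{\kappa i}=M_\kappa\cup I_{\kappa,i}$.

Each letter has a *mask* and a *load*. These are subsets of $[N]$, written in propositions $g_1,\dots,g_N$ and $l_1,\dots,l_N$ respectively. The letters $o_\kappa$, $e_\kappa$ and $q_{\kappa,j}$ have mask $M_\kappa$. The load of $q_{\kappa,j}$ is $I_{\kappa,j}$, and all other loads are empty. Let $H_0=\mathbf{tt}$, and for $h\in[N]$ let

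$$D_h=\neg g_h\wedge H_{h-1},\qquad A_h=\neg D_h\ \mathbf U\ (D_h\wedge l_h),\qquad H_h=H_{h-1}\wedge(\neg g_h\vee A_h).$$

We take $\mu_\ell=H_N$ for all $\ell$. Then $\varphi$ has $O(N+d)=O(dk)$ distinct subformulae.

The *address* of a position is the set of all $h$ such that $A_h$ holds there. Consider a position with mask $M$ whose successor has address $R$. Let $h^*=\min(M\setminus R)$, with $\min\emptyset=\infty$. The formulae above express the following rule:

> The address of the position is obtained from $R$ by overwriting each bit $h<h^*$ outside $M$ according to the load. All other bits are unchanged. The formula $H_N$ holds if and only if $h^*=\infty$.

We claim that if the address just after a $\kappa$-command contains $M_\kappa$, then $\chi_{|\kappa|}$ holds at its opening if and only if the command is valid. Since $M_\varepsilon=\emptyset$, the claim implies (3). It is trivial for $|\kappa|=d$, and we proceed by downward induction.

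All masks in the command contain $M_\kappa$, so all its addresses do too. Fix a block with query $j$, and write $I_i$ for $I_{\kappa,i}$. At the query, the address is $M_\kappa\cup I_j$. We now move leftwards through the block, one $\kappa i$-command at a time. Suppose that the address just after such a command is $M_\kappa\cup X$ with $X\subseteq I_j\,$. Let the address at its opening be $M_\kappa\cup X'$ with $X'$ disjoint from $M_\kappa$. All masks in this command contain $M_{\kappa i}$, so the bits in $M_{\kappa i}$ do not change inside it. There are two cases.

1. Suppose $I_i\subseteq X$. Then $i=j$ and $X=I_j$. The formula $H_N$ holds at the opening, which clears all bits outside $M_{\kappa j}$. Thus $X'=I_j$.
2. Otherwise, let $h^*=\min(I_i\setminus X)$. This bit is masked and unset throughout the command. So no bit from $h^*$ upwards changes, and $H_N$ fails at the opening. The opening clears all bits below $h^*$ outside $M_{\kappa i}$. Thus $X'\subseteq X$. If moreover $i>j$ and $X=I_j$, then $I_i$ and $I_j$ agree below $h^*$, and $X'=I_j$.

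Consequently $X=I_j$ until slot $j$ has been passed, and $X\subseteq I_j$ afterwards. Among the openings of the $\kappa i$-commands of the block, $H_N$ therefore holds exactly at those in slot $j$. The induction hypothesis applies to these commands. So $\chi_{|\kappa|}$ says that no block is a hit, which proves the claim. □

Neither encoding uses the operator $\mathbf X$.

## 6 Complexity

To match Proposition 15, we merge consecutive layers of $\mathcal N(\varphi)$.

**Proposition 16.** *Let $1\le d\le n$ and $k=\lceil n/d\rceil$. Then $\log_3 m(n,d)\le n\,(2ed)^k$.*

*Proof.* Let $|\varphi|\le n$. The components $\sigma$ of $\mathcal N(\varphi)$ have length and rank less than $n$. Assign $\sigma$ to the new layer $\lfloor\mathrm{rank}(\sigma)/k\rfloor+1\le d$. Replace it by a component that holds private copies of all $\tau\preceq\sigma$ assigned to the same new layer, including $\sigma$ itself.

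By Lemma 5 and transitivity of $\preceq$, every cell needed to update these copies is either one of the copies or available in a lower layer. The new network thus simulates $\mathcal N(\varphi)$ and inherits its acceptance condition.

Each copied $\tau$ arises from one of at most $n$ prefixes of $\sigma$ by fewer than $k$ replacements. The number of copies is therefore at most

$$n\sum_{j<k}\binom nj2^j\ \le\ n\,2^k\,(en/k)^k\ \le\ n\,(2ed)^k .\qquad\square$$

*Example 17.* For $d=1$, the single layer has components with $2^{2^{O(n)}}$ states, as in the known translations. For $d=\lceil\sqrt n\,\rceil$, components with $2^{2^{O(\sqrt n\log n)}}$ states suffice. For $d\geq\epsilon n$ with fixed $\epsilon>0$, they have $2^{n^{O(1)}}$ states.

**Theorem 18 (Size–depth trade-off).** *There is a constant $c>0$ such that for all $n$ and all $1\le d\le cn$,*

$$m(n,d)=2^{(d+1)^{\Theta(n/d)}},$$

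*with absolute constants in the $\Theta$. Moreover, $m(n,n)\le3$.*

*Proof.* The last claim is Theorem 9.

For the upper bound, Proposition 16 gives

$$\log\log m(n,d)\le 1+\log n+\tfrac{2n}{d}\log(2ed).$$

We have $2ed\le(d+1)^3$, and $n<(d+1)^{n/d}$ by Bernoulli's inequality. So the right-hand side is $O\big(\frac nd\log(d+1)\big)$.

For the lower bound, let the formula of Proposition 15 have size at most $Cdk$, and put $c=1/(2C)$. For $d\le cn$, the number $k=\lfloor n/(Cd)\rfloor$ is at least $2$ and at least $n/(2Cd)$. Hence

$$\log\log m(n,d)\ \ge\ k\log(d+1)-1\ \ge\ \frac{n}{4Cd}\log(d+1).\qquad\square$$

It follows that both parameters of $\mathcal N(\varphi)$ are essentially optimal.

- Components with $2^{n^{O(1)}}$ states require depth $\Omega(n)$. Indeed, for $d\le cn$ they force $\frac nd\log(d+1)=O(\log n)$. For large $n$ this excludes $d\le\sqrt n$, and then gives $n/d=O(1)$.
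- Such a network needs $2^{\Omega(n)}$ components, because it can be viewed as a single component and $m(n,1)=2^{2^{\Theta(n)}}$.

We now compare this with the traditional approach, which determinizes a Büchi automaton without regard to its origin.

**Proposition 19.** *For all $d\geq1$ and $K\geq2$ there is a nondeterministic Büchi automaton with $O(dK)$ states such that every equivalent network of depth $d$ has a component with at least $2^{K/2}$ states.*

*Proof.* A sequence of $\varepsilon$-commands can be evaluated deterministically from right to left. We use states $\mathit{top}$ (initial), $\mathit{acc}$ (final), $\mathit{seek}(\ell,i)$ and $\mathit{fail}(\ell)$, for $0\le\ell\le d$ and $i\in[K]$. The last two mean that we are inside a command whose context has length $\ell$, and are looking for a hit in slot $i$, or have found a hit, respectively. With $|\kappa|=\ell$, the transitions are as follows; all other letters leave the state unchanged.

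- From $\mathit{top}$, the letter $e_\varepsilon$ leads to $\mathit{seek}(0,1)$.
- From $\mathit{seek}(\ell,i)$, the letter $q_{\kappa,j}$ leads to $\mathit{seek}(\ell,j)$, and $e_{\kappa i}$ leads to $\mathit{seek}(\ell+1,1)$.
- From $\mathit{seek}(\ell,i)$, the letter $o_\kappa$ shows that the command is valid. It leads to $\mathit{fail}(\ell-1)$, or to $\mathit{acc}$ if $\ell=0$.
- From $\mathit{fail}(\ell)$, the letter $o_\kappa$ leads to $\mathit{seek}(\ell-1,i)$, where $i$ is the last entry of $\kappa$, or to $\mathit{top}$ if $\ell=0$.

Reverse this automaton, and let $\mathit{top}$ move on a new letter $\#$ to an accepting state that loops on $\#$. For a sequence $y$ of $\varepsilon$-commands, the resulting Büchi automaton accepts $y\#^\omega$ exactly if $y$ contains a valid $\varepsilon$-command. Proposition 13 applies as before. □

For Büchi automata with $N$ states, depth $d$ thus leaves at least $\Omega(N/d)$ bits in some component. For LTL with $N=2^n$, Theorem 18 brings this down to $N^{O(\log(d+1)/d)}$ bits.

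Finally, we return to the (**F**,**G**)-fragment. Its deterministic automata are doubly exponential in the worst case [AT04], yet it needs no depth. The argument is in the spirit of [BBKS13].

**Proposition 20.** *Every formula $\varphi$ of the (**F**,**G**)-fragment is equivalent to a finite union of deterministic generalized Rabin automata with $2^{O(|\varphi|)}$ states each.*

*Proof.* Write $\varphi$ with $\mathbf F$ and Boolean operators only, and consider valuations of its subformulae $\mathbf F\psi$. By unfolding, a letter $\alpha$ and the valuation $v'$ at the next position determine the truth of every subformula at the current position. In particular, they determine the current valuation $\mathrm{step}(\alpha,v')$. Along any word the true valuations can only decrease, so they form a chain with $O(|\varphi|)$ elements.

For each chain, with least element $v^*$, build a nondeterministic automaton whose states are the elements of the chain and an initial state. It moves from the initial state to $v'$ under $\alpha$ if $(\alpha,v')$ makes $\varphi$ true. It moves from $v$ to $v'$ under $\alpha$ if $v=\mathrm{step}(\alpha,v')$. A run is accepting if it eventually stays in $v^*$ and, for each $\mathbf F\psi$ true in $v^*$, infinitely many letters $\alpha$ read are such that $(\alpha,v^*)$ makes $\psi$ true.

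By induction on subformulae, an accepting run carries the true valuations. Conversely, if $w\models\varphi$, the true valuations form an accepting run for their chain. So the union over all chains is the language of $\varphi$.

Each of these automata is determinized by the subset construction. Indeed, some run eventually stays in $v^*$ if and only if, from some point on, the subset contains $v^*$ and all letters satisfy $\mathrm{step}(\alpha,v^*)=v^*$. The remaining requirements are Büchi conditions on the letters. □

## 7 Discussion on Extensions

Theorem 18 measures a formula by its distinct subformulae. If length is used instead, the upper bound still holds, and Proposition 14 gives the lower bound $2^{2^{\Omega(n/d)}}$. The two agree, up to the constant in the top exponent, for every fixed depth. Whether the factor $\log(d+1)$ is needed for length remains open. Our hard formulae also use a number of propositions that grows with $n$, and we have not determined the trade-off for a fixed alphabet.

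The results concern the structure of the automaton. The product of all components is still doubly exponential, and the worst-case complexity of synthesis is unchanged. We have not implemented the translation. An implementation would need to discard constant cells and merge equivalent ones, and it remains to be seen how many cells survive on practical formulae.

## 8 Conclusions

We have determined the trade-off between component size and depth for deterministic automata for LTL. A product of singly exponential automata suffices for the (**F**,**G**)-fragment. For the whole logic, every network of bounded depth needs a doubly exponential component, so no better choice of components can remove this feature of the existing compositional translations. It can be removed by letting components read one another through linearly many layers. At that depth, a short direct construction with three-state components and a generalized Rabin condition is enough.

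## References

[AT04] R. Alur, S. La Torre. Deterministic generators and games for LTL fragments. *ACM Trans. Comput. Log.* 5(1), 2004.

[BBKS13] T. Babiak, F. Blahoudek, M. Křetínský, J. Strejček. Effective translation of LTL to deterministic Rabin automata: Beyond the (F,G)-fragment. *ATVA* 2013.

[BGMM25] R. Borelli, L. Geatti, M. Montali, A. Montanari. On cascades of reset automata. *STACS* 2025.

[BLS22] U. Boker, K. Lehtinen, S. Sickert. On the translation of automata to linear temporal logic. *FoSSaCS* 2022.

[EK14] J. Esparza, J. Křetínský. From LTL to deterministic automata: A Safraless compositional approach. *CAV* 2014.

[EKS20] J. Esparza, J. Křetínský, S. Sickert. A unified translation of linear temporal logic to ω-automata. *J. ACM* 67(6), 2020.

[EW00] K. Etessami, T. Wilke. An until hierarchy and other applications of an Ehrenfeucht–Fraïssé game for temporal logic. *Inf. Comput.* 160, 2000.

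[KE12] J. Křetínský, J. Esparza. Deterministic automata for the (F,G)-fragment of LTL. *CAV* 2012.

[KMP26] J. Křetínský, T. Meggendorfer, M. Prokop. SemML 2.0: Synthesizing controllers for LTL. arXiv:2604.24102, 2026.

[KR65] K. Krohn, J. Rhodes. Algebraic theory of machines I. *Trans. Amer. Math. Soc.* 116, 1965.

[KR10] O. Kupferman, A. Rosenberg. The blowup in translating LTL to deterministic automata. *MoChArt* 2010.

[MP90] O. Maler, A. Pnueli. Tight bounds on the complexity of cascaded decomposition of automata. *FOCS* 1990.

[MS17] D. Müller, S. Sickert. LTL to deterministic Emerson-Lei automata. *GandALF* 2017.

[Nic26] J. Nicol. Further remarks on separating words. arXiv:2608.30928, 2026.

[Saf88] S. Safra. On the complexity of ω-automata. *FOCS* 1988.

[SE20] S. Sickert, J. Esparza. An efficient normalisation procedure for linear temporal logic and very weak alternating automata. *LICS* 2020.

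[Wil99] T. Wilke. Classifying discrete temporal properties. *STACS* 1999.

[WPDV26] C. Weinhuber, M. Prokop, G. De Giacomo, M. Y. Vardi. Infinite trace objectives with finite trace techniques: Translating LTL to LTLf+. arXiv:2608.02454, 2026.
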